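\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Exact thermodynamics and critical points of the Planck-scale-corrected Reissner-Nordstr\"om-anti-de Sitter black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the Planck-scale-corrected Reissner-Nordstr\"om-anti-de Sitter black hole of Lobo \emph{et al.} to all orders and for a general photon dispersion relation. A real entropy obeying the first law is found in closed form. We prove that each charge has exactly one critical point whenever the group velocity is at least half the phase velocity, and that the first-order lowering of the critical temperature by superluminal photons is reversed at small charge. Strongly subluminal photons can instead produce arbitrarily many critical points, as well as an isolated one with exponents $\beta=1$, $\gamma=2$, $\delta=3$. Consequences for heat engines are derived.
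\end{abstract}

\maketitle

\section{Introduction}

In the absence of a complete theory of quantum gravity, much of its phenomenology is built on modified dispersion relations (MDRs), in which the energy and the momentum of a particle are related through the Planck energy $E_P$ \cite{review}. An MDR changes the density of states of a photon gas, so that the ratio $\omega$ between its pressure and energy density departs from $1/3$ and runs with the temperature \cite{alexander,thermaldim}.

This running can be transferred to a black hole by means of Kiselev's metric \cite{kiselev}, which contains $\omega$ as an exponent and has the Reissner-Nordstr\"om form at $\omega=1/3$. The construction was proposed in \cite{lobo19}, and its trans-Planckian limit was applied to evaporation in \cite{lobo20}. Lobo, Santos, Bezerra, Morais Gra\c ca and Moradpour \cite{source} brought it to the extended phase space, where the cosmological constant is a pressure \cite{kastor}, charged black holes resemble Van der Waals fluids \cite{km}, and heat engines can be defined \cite{johnson}. They considered a linear and a quadratic MDR, to first order in the deformation. They found one critical point, whose temperature goes up for subluminal photons and down for superluminal ones, and an entropy that is complex in the linear case.

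Two other lines of work are close to ours. For a \emph{constant} exponent, the equation of state is that of a black hole with a power-Maxwell source, whose critical point was found exactly by Hendi and Vahidinia \cite{hendi}; it is unique and has mean field exponents. Richer phase diagrams are known in other theories. Rainbow metrics can have additional transition temperatures \cite{gim}, and nonlinear electrodynamics with many couplings has multicritical points \cite{multi}. Isolated critical points with non-standard exponents occur in Lovelock gravity \cite{dolan}, and the values $(\beta,\gamma,\delta)=(1,2,3)$ also occur for anomaly-corrected and quantum BTZ black holes \cite{anomaly,qbtz}.

These results leave open what happens to the black hole of \cite{source} once the expansion in $1/E_P$ is abandoned. Its critical temperature then solves a self-consistency equation containing a ratio of Bose integrals. How many solutions are there, and which of the first-order conclusions survive? We answer these questions without evaluating the integrals, by bounding how fast $\omega$ can run. The critical point turns out to be unique for a large class of MDRs that includes all the superluminal ones. The subluminal sign rule holds to all orders, while the superluminal one fails at small charge. For the subluminal MDRs of \cite{source}, which need an ultraviolet regulator, we find additional critical points that no order of the low-temperature expansion detects. To our knowledge these results are new.

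In section \ref{sec:kiselev}, we recall the geometry. In section \ref{sec:state}, we bound the running of $\omega$. In section \ref{sec:therm}, we obtain the exact thermodynamic quantities and explain the complex entropy of \cite{source}. Section \ref{sec:crit} contains the main results, on the number, location and type of the critical points. Heat engines are the subject of section \ref{sec:engine}, and we conclude in section \ref{sec:conc}.

Newton's constant, $c$, $\hbar$ and $k_B$ are set to one, although we display $T_P=E_P$ to keep track of orders.

\section{Kiselev's solution}\label{sec:kiselev}

With the abbreviation $k=3\omega>0$, the spacetime of interest is \cite{kiselev,source}
\be\label{metric}
ds^2=A\,dt^2-\frac{dr^2}{A}-r^2d\Omega^2\,,\qquad
A(r)=1-\frac{2M}{r}+\frac{8\pi P}{3}r^2+\left(\frac{Q}{r}\right)^{k+1},
\ee
where $P=-\Lambda/8\pi>0$ and $Q>0$. It solves Einstein's equations with a source of density $\varrho=kQ^{k+1}/(8\pi r^{k+3})$, radial pressure $-\varrho$ and tangential pressure $(k+1)\varrho/2$. The source is anisotropic \cite{visser}, and $\omega\varrho$ is its direction-averaged pressure. For $k=1$ this is the Reissner-Nordstr\"om-anti-de Sitter (RN-AdS) solution of charge $Q$.

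The conditions $A(r_+)=0$ and $4\pi T=\partial_rA(r_+)$ give
\begin{align}
M&=\frac{r_+}{2}+\frac{4\pi}{3}Pr_+^3+\cE\,,\qquad \cE\doteq\frac{Q}{2}\left(\frac{Q}{r_+}\right)^{k},\label{mass}\\
P&=\frac{T}{2r_+}-\frac{1}{8\pi r_+^2}+\frac{kQ^{k+1}}{8\pi r_+^{k+3}}\,.\label{eos}
\end{align}
At fixed $P$, $Q$ and $k$, the mass (\ref{mass}) is a strictly convex function of $r_+$ with slope $2\pi r_+T$. Hence $r_+$ is the outer horizon whenever $T>0$.

\section{Exact equation of state parameter}\label{sec:state}

We specify a photon MDR by a function $p(E)$, $0\le E<\infty$. We call it \emph{admissible} if it is continuous and piecewise $C^1$, with $dp/dE>0$, with $p/E\to1$ as $E\to0$, and with at most polynomial growth. The ratio between group and phase velocities is
\be
z(E)=\frac{d\ln E}{d\ln p}>0\,.
\ee
Leaving aside the undeformed case $z\equiv1$, we call an MDR \emph{superluminal} if $z\ge1$ everywhere and \emph{subluminal} if $z\le1$ everywhere. Equivalently, the phase velocity never decreases, or never increases, with the energy.

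Let
\be
D=T\frac{d}{dT}\,,\qquad s=\frac ET\,,\qquad b(s)=\frac{1}{e^s-1}\,,\qquad h(s)=\frac{s}{1-e^{-s}}>\max(1,s)\,,
\ee
so that $Db=hb$. After an integration by parts, the pressure and energy density of the gas are
\be\label{gas}
P_\gamma=-\frac{T}{\pi^2}\int\ln(1-e^{-s})\,p^2dp=\frac{I}{3\pi^2}\,,\qquad
I\doteq\int_0^\infty p^3\,b\,dE\,,\qquad
\rho=\frac{1}{\pi^2}\int Eb\,p^2dp=DP_\gamma-P_\gamma\,.
\ee
The integral $I$ converges locally uniformly for ${\rm Re}(1/T)>0$. Therefore $k(T)=3P_\gamma/\rho$ is positive and real analytic for $T>0$. It determines the thermal dimension \cite{thermaldim}
\be\label{dim}
d\doteq1+\frac3k=D\ln I=\frac{\int p^3\,hb\,dE}{\int p^3\,b\,dE}\,.
\ee
The functions $b_j\doteq D^jb=(-s\,d/ds)^jb$ are $O(1/s)$ at small $s$ and equal $s^je^{-s}[1+O(1/s)]$ at large $s$. By dominated convergence,
\be\label{lowT}
\frac{D^jI}{T^4}=\int_0^\infty\left(\frac pE\right)^3s^3b_j\,ds\;\longrightarrow\;4^j\,\frac{\pi^4}{15}\qquad(T\to0)\,,
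\ee
and so $k\to1$ at low temperature.

To control the running of $k$, let $\av{\cdot}$ be the average with the probability measure $Eb\,p^2dp/(\pi^2\rho)$. Since $p^3dE=zEp^2dp$, Eq.~(\ref{gas}) gives $3P_\gamma=\rho\av{z}$, which is the usual kinetic formula for the pressure. It also gives $3DP_\gamma=\rho\av{zh}$ and $D\rho=\rho\av{h}$. Using $DP_\gamma=\rho+P_\gamma$, we obtain
\be\label{identities}
k=\av{z}\,,\qquad \av{z(h-1)}=3\,,\qquad Dk=\av{zh}-\av{z}\av{h}=3-k\av{h-1}\,.
\ee
Thus $k>1$ for superluminal and $k<1$ for subluminal MDRs, at every temperature. Moreover $h-1>0$, and if $z\ge z_0>0$ the second identity implies $\av{h-1}\le3/z_0$. The third one then yields
\be\label{running}
Dk<3\quad\text{always}\,,\qquad\qquad Dk\ge3\left(1-\frac{k}{z_0}\right)\quad\text{if }z\ge z_0\,.
\ee

The MDRs of \cite{source} are
\be\label{mdr}
p=\frac{E}{\sqrt{1+\xi(E/E_P)^n}}\,,\qquad n=1,2\,,
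\ee
and their characteristic energy is $E_*=E_P|\xi|^{-1/n}$. At low energy $z\approx1+\frac n2\xi(E/E_P)^n$. With the undeformed averages $\av{E}=360\zeta(5)T/\pi^4$ and $\av{E^2}=40\pi^2T^2/21$, Eq.~(\ref{identities}) returns the approximation used there,
\be\label{first}
k\approx1+3\alpha_n(T/T_P)^n\,,\qquad \alpha_1=60\zeta(5)\xi/\pi^4\,,\qquad\alpha_2=40\pi^2\xi/63\,.
\ee

For $\xi>0$ these MDRs are admissible. With $u=(E/E_*)^n$, one has $z=2(1+u)/(2+u)$ for $n=1$ and $z=1+u$ for $n=2$. Both $z$ and $h$ increase strictly with $E$, so their covariance $Dk$ is positive. To find the limit $T\to\infty$, note that $Eb/T$ increases to $1$. For $n=1$ the momentum is unbounded, so $\rho/T\to\infty$, while the modes below any fixed energy contribute only $O(T)$ to $\rho$. Hence $\av{z}\to z(\infty)=2$. For $n=2$ we have $p<E_*$, so $\rho/T$ is bounded, while $I/T\to\int p^3dE/E=\infty$. In summary,
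\be\label{range}
\xi>0:\qquad k(T)\text{ increases strictly from $1$ to $2$ ($n=1$), or from $1$ to $\infty$ ($n=2$).}
\ee

For $\xi<0$, all momenta have $E<E_*$ and an occupation number above $b(E_*/T)$. The pressure and the energy density then diverge at every $T>0$, so Eq.~(\ref{first}) presupposes a regulator. We choose one that keeps the MDR admissible and subluminal, by capping the refractive index $p/E$ at a large number $K$:
\be\label{cap}
p_K(E)=\begin{cases}E\,\min\{K,(1-u)^{-1/2}\}\,,&E<E_*\,,\\ KE\,,&E\ge E_*\,.\end{cases}
\ee
This coincides with (\ref{mdr}) up to momenta close to $KE_*$. The dependence of $I$ on $K$ is exponentially small as $T\to0$, so the expansion of $k$ in powers of $T$ is independent of $K$ to all orders.

\section{Extended phase space thermodynamics}\label{sec:therm}

Following \cite{lobo19,source}, we put the gas at the Hawking temperature, so that $k=k(T)$ in (\ref{metric}). The temperature is then only an implicit function of $(r_+,P,Q)$. No expansion is needed, however, if states are labeled by $(T,r_+,Q)$, because Eqs.~(\ref{mass}) and (\ref{eos}) are explicit in these variables. Writing $L=\ln(Q/r_+)$ and $k'=dk/dT$, we differentiate (\ref{mass}) and find
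\be\label{dM}
dM=T\,d(\pi r_+^2)+V\,dP+\Phi\,dQ+k'\cE L\,dT\,,\qquad V=\frac{4\pi r_+^3}{3}\,,\qquad\Phi=\frac{k+1}{2}\left(\frac{Q}{r_+}\right)^k.
\ee

The last term is typical of effective descriptions with temperature-dependent parameters. We handle it as in quasiparticle models of the gluon plasma \cite{gy}, by deriving all quantities from a single potential. Along an isotherm $k$ is constant, and the system is an ordinary Kiselev black hole. We therefore require that its Gibbs free energy change by the ordinary amount $V\,dP+\Phi\,dQ$ in isothermal processes. By (\ref{dM}), this fixes
\be\label{gibbs}
G=M-\pi r_+^2T
\ee
up to a function of $T$, which must vanish if Schwarzschild-AdS is to be recovered as $Q\to0$. Then $dG=-S\,dT+V\,dP+\Phi\,dQ$, and the entropy and the enthalpy $H=G+TS$ are
\be\label{SH}
S=\pi r_+^2-k'(T)\,\frac Q2\left(\frac{Q}{r_+}\right)^{k(T)}\ln\frac{Q}{r_+}\,,\qquad H=M-Tk'\cE L\,.
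\ee
These expressions are real for every admissible MDR. They satisfy the first law and, by (\ref{mass}) and (\ref{eos}), a Smarr relation:
\be\label{law}
dH=T\,dS+V\,dP+\Phi\,dQ\,,\qquad H=2TS-2PV+\Phi Q+Tk'\cE L\,.
\ee
The heat capacity at constant volume, $C_V=-T\cE\,(k''L+k'^2L^2)$, is finite and in general not zero.

A different prescription was used in \cite{source}: the enthalpy is $M$, the volume is $\partial M/\partial P|_{r_+,Q}$, and the entropy is the integral of $dM/T$ over $r_+$ at fixed $P$ and $Q$. These definitions obey the full first law only if $\partial S/\partial P|_{r_+,Q}=0$. That condition fails already at first order. For instance, the quadratic entropy in Eq.~(23) of \cite{source} has $\partial S_2/\partial P=-3\alpha_2Q^2L^2/T_P^2$.

We can also identify the origin of the complex entropy in Eq.~(22) of \cite{source}. Its only non-real part is an $r_+$-independent multiple of $L\tanh^{-1}v+\chi_2(v)$. Here $v=r_+/r_e>1$, $r_e(P,Q)$ is the extremal radius, and $\chi_2$ is Legendre's chi function, with $\chi_2'(v)=v^{-1}\tanh^{-1}v$. For $v>1$ one has ${\rm Im}\tanh^{-1}v=\pm\pi/2$, and therefore ${\rm Im}\,\chi_2(v)=\pm(\pi/2)\ln v$. Thus
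\be
{\rm Im}\left[L\tanh^{-1}v+\chi_2(v)\right]=\pm\frac\pi2\ln\frac{Q}{r_e}\,,
\ee
which does not depend on $r_+$. Even within that prescription, the imaginary part is a constant of integration and does not signal dissipation.

\section{Critical behavior}\label{sec:crit}

As in \cite{source}, a critical point is a solution of $\partial P/\partial r_+=\partial^2P/\partial r_+^2=0$ at fixed $T$ and $Q$. The number and location of such points depend only on (\ref{eos}), and not on the prescription for the entropy. We have
\be
\frac{\partial P}{\partial r_+}\Bigg|_{T,Q}=\frac{T_s(r_+)-T}{2r_+^2}\,,\qquad T_s(r)=\frac{1}{2\pi r}-\frac{k(k+3)Q^{k+1}}{4\pi r^{k+2}}\,.
\ee
The function $T_s$ rises from $-\infty$ to a single maximum $\tau(k)/Q$, attained at $r=r_*$, and then decays to zero. Here
\be\label{tau}
r_*=Q\,N^{1/(k+1)}\,,\qquad \tau(k)=\frac{k+1}{2\pi(k+2)}\,N^{-1/(k+1)}\,,\qquad N=\frac{k(k+2)(k+3)}{2}\,.
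\ee
Consequently, the critical temperatures are exactly the solutions of
\be\label{crit}
Q=Q_c(T)\doteq\frac{\tau(k(T))}{T}\,,
\ee
and at each of them
\be\label{critvalues}
r_c=r_*\,,\qquad P_c=P_*\doteq\frac{k+1}{8\pi(k+3)r_*^2}\,,\qquad\frac{2P_cr_c}{T_c}=\frac{k+2}{2(k+3)}\,,\qquad k=k(T_c)\,.
\ee
For constant $k$ these formulas are equivalent to those of \cite{hendi}. The new effects come from the dependence of $k$ on $T$ in (\ref{crit}).

The curve $Q_c(T)$ also tells us where phase transitions occur. If $Q\ge Q_c(T)$, the isotherm decreases strictly from $\infty$ to $0$, and each pressure corresponds to one black hole. If $Q<Q_c(T)$, it has a local minimum $P_-$ and a local maximum $P_+>0$. Regard (\ref{gibbs}) as a function of the radius at fixed $(T,P,Q)$; its derivative is $4\pi r^2[P-P(T,r)]$. For $\max(0,P_-)<P<P_+$ it has two local minima, the small and the large black hole, separated by a maximum. The difference $G_l-G_s$ increases with $P$ at the rate $V_l-V_s$. It is positive at $P_+$, where the large branch merges with the maximum. It is negative at the lower end, because either the small branch merges with the maximum ($P_->0$), or $G_l\to-\infty$ as $P\to0$ with $G_s$ bounded ($P_-\le0$). So an isotherm has one first-order transition if $Q<Q_c(T)$, and none otherwise.

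To read off the exponents, put $r_+=r_*(1+\sigma)$ and $\epsilon=Q/Q_c(T)-1$, with $r_*$ and $P_*$ evaluated at $k(T)$. Eq.~(\ref{eos}) becomes
\begin{align}
\frac{P}{P_*}&=\frac{2(k+3)}{k+2}\,\frac{1+\epsilon}{1+\sigma}-\frac{k+3}{(k+1)(1+\sigma)^2}+\frac{2}{(k+1)(k+2)(1+\sigma)^{k+3}}\nonumber\\
&=1+\frac{2(k+3)}{k+2}\,\epsilon\,(1-\sigma)-\frac{k+3}{3}\,\sigma^3+O(\epsilon\sigma^2,\sigma^4)\,.
\end{align}
The condition $G_l=G_s$ is Maxwell's equal area rule. When $\epsilon\to0^-$ and $\sigma$ is measured in units of $|\epsilon|^{1/2}$, it reduces to the rule for an odd cubic. The coexisting radii and their isothermal compressibility are then, to leading order,
\be
\sigma_{l,s}\simeq\pm\sqrt{\frac{6|\epsilon|}{k+2}}\,,\qquad\kappa_T\simeq\frac{3(k+2)}{4(k+3)P_*|\epsilon|}\,.
\ee
We define the exponents by $V_l-V_s\propto|T-T_c|^\beta$ and $\kappa_T\propto|T-T_c|^{-\gamma}$ along the coexistence line, and by $|P-P_c|\propto|V-V_c|^\delta$ at $T_c$. If $Q_c(T)-Q$ has a zero of order $m$ at an end of that line, it follows that
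\be\label{exponents}
\beta=m/2\,,\qquad\gamma=m\,,\qquad\delta=3\,.
\ee

It remains to study Eq.~(\ref{crit}), for which we need some properties of $\tau$. Its logarithmic derivative is
\be\label{lambda}
\lambda(k)\doteq\frac{d\ln\tau}{dk}=\frac{F(k)}{(k+1)^2}\,,\qquad F(k)=\ln N-\frac{k+1}{k}-\frac{k+1}{k+3}\,.
\ee
The function $F$ is increasing and concave, since
\begin{align}
\frac{dF}{dk}&=\frac1k+\frac1{k+2}+\frac1{k+3}+\frac1{k^2}-\frac{2}{(k+3)^2}>0\,,\nonumber\\
\frac{d^2F}{dk^2}&=-\frac1{k^2}-\frac1{(k+2)^2}-\frac1{(k+3)^2}-\frac2{k^3}+\frac{4}{(k+3)^3}<0\,.
\end{align}
Also $F(1)=\ln6-5/2<0$ and $F(2)=\ln20-21/10>0$. Hence $\tau$ decreases from $\tau(0^+)=\infty$ to a single minimum at some $k_m\in(1,2)$, and then increases to $\tau(\infty)=1/2\pi$. We shall use the two inequalities
\be\label{ineq}
3\lambda(k)<1\quad(k>0)\,,\qquad\qquad-3(2k-1)\lambda(k)<1\quad(k\ge1/2)\,.
\ee
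For the first one, $N\le(k+1)^3$ gives $F<3\ln(k+1)-1$. This is less than $(k+1)^2/3$, because the maximum of $3\ln a-a^2/3$ over $a>0$ is $\frac32(\ln\frac92-1)<1$. For the second one, note that $F(1/2)=\ln\frac{35}{16}-\frac{24}{7}>-3$ and $F(1)>-1$. Concavity gives $-F<5-4k$ on $[1/2,1]$, and monotonicity gives $-F<1$ for $k\ge1$. The claim follows in these two ranges from
\be
3(2k-1)(5-4k)=(k+1)^2-(5k-4)^2\,,\qquad3(2k-1)=(k+1)^2-(k-2)^2\,.
\ee

We can now count the critical points. As $T\to0$ we have $k\to1$, so $Q_c\to\infty$. As $T\to\infty$, the integral $I$ grows at most like a power of $T$, so by (\ref{dim}) $k$ cannot tend to zero. Then $\tau(k)$ is bounded along some sequence $T\to\infty$. For every admissible MDR we conclude that
\be\label{limits}
\lim_{T\to0}Q_c=\infty\,,\qquad\liminf_{T\to\infty}Q_c=0\,,
\ee
and each charge has at least one critical point. The slope of the critical curve is
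\be\label{slope}
D\ln Q_c=\lambda(k)\,Dk-1\,,
\ee
which is negative unless $\lambda$ and $Dk$ have the same sign. If both are positive, Eqs.~(\ref{running}) and (\ref{ineq}) give $\lambda Dk<3\lambda<1$. If both are negative and $z\ge1/2$, then $k\ge1/2$, and the same equations give $\lambda Dk\le-3(2k-1)\lambda<1$. In these cases too the slope is negative, which proves our first result.

\emph{(i) Let the MDR be admissible, and suppose that $z\ge1/2$ at all energies, or that $\omega(T)$ is nondecreasing. Then each $Q>0$ has exactly one critical point. Its temperature decreases strictly from $\infty$ to $0$ as $Q$ grows, first-order transitions occur precisely for $T<T_c$, and $(\beta,\gamma,\delta)=(1/2,1,3)$.}

Next we compare $T_c$ with the RN-AdS value $T_c^\circ=\sqrt6/(18\pi Q)$ at the same charge. By (\ref{crit}),
\be\label{shift}
\frac{T_c}{T_c^\circ}=\frac{\tau(k(T_c))}{\tau(1)}\,.
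\ee
Since $\lambda(1)=-(5-\ln36)/8$, inserting (\ref{first}) gives $T_c\approx T_c^\circ-\frac38(5-\ln36)\,\alpha_n(T_c^\circ)^{n+1}/T_P^n$. This is Eq.~(28) of \cite{source}, for both values of $n$. Beyond first order, however, the minimum of $\tau$ matters. Indeed,
\be
\left[\frac{\tau(2)}{\tau(1)}\right]^6=\left(\frac98\right)^6\frac{27}{50}>1\,,
\ee
so there is a unique $k_\times>1$ with $\tau(k_\times)=\tau(1)$, and it lies below $2$. The approximate values are $k_m\approx1.35$ and $k_\times\approx1.84$. By (\ref{range}), each superluminal MDR of the family (\ref{mdr}) reaches $k_\times$ at a unique temperature $T_\times$, which is a pure number times $E_*$. Combining this with (i), we have the second result.

\emph{(ii) For any admissible MDR, every critical point obeys $T_c/T_c^\circ\ge\tau(k_m)/\tau(1)\approx0.974$. If the MDR is subluminal, every critical point obeys $T_c>T_c^\circ$. For the MDRs (\ref{mdr}) with $\xi>0$, one has $T_c<T_c^\circ$ when $Q>Q_\times\doteq\tau(1)/T_\times$, but $T_c>T_c^\circ$ when $Q<Q_\times$, and}
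\be
\lim_{Q\to0}\frac{T_c}{T_c^\circ}=\frac{9\sqrt6}{8\cdot20^{1/3}}\approx1.015\quad(n=1)\,,\qquad
\lim_{Q\to0}\frac{T_c}{T_c^\circ}=\frac{3\sqrt6}{2}\approx3.67\quad(n=2)\,.
\ee

The sign of the shift of $T_c$ therefore does not distinguish the two kinds of propagation. The ratio $2P_cr_c/T_c$ in (\ref{critvalues}) does: being increasing in $k$, it is above $3/8$ for all superluminal MDRs and below $3/8$ for all subluminal ones.

We now show that uniqueness fails for the subluminal family (\ref{cap}) when $K$ is large. Take $E_*=1$ and define
\be
x=\frac1T\,,\qquad y=\frac{15}{\pi^4}K^3x^5e^{-x}\,.
\ee
Consider the window of temperatures in which $x>5$ and $1\le y\le100$. For large $K$ it is an interval on which $y$ increases with $T$ from $1$ to $100$. On it, $x=3\ln K+O(\ln\ln K)$ and $e^x>K^3$. The estimates below hold uniformly in the window as $K\to\infty$, for $j=0,1,2,3$.

Split $I=I_0+I_1+I_2$ according to the ranges $E<1/2$, $1/2<E<1$ and $E>1$. The part $I_0$ is independent of $K$ and has the limit (\ref{lowT}). Therefore $D\ln I_0\to4$, while $D^2\ln I_0$ and $D^3\ln I_0$ tend to zero. In the middle range $1-E^n\ge1-E$, so that
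\be
\int_{1/2}^1p_K^3\,dE\le\int_0^\infty\min(K^3,a^{-3/2})\,da=3K\,,\qquad D^jI_1=O(Kx^je^{-x/2})=O(x^je^{-x/6})\,.
\ee
This is smaller than any power of $1/x$. The last part gives
\be
D^jI_2=K^3T^4\int_x^\infty s^3b_j\,ds=K^3T^4x^{3+j}e^{-x}\,[1+O(1/x)]\,.
\ee
By Leibniz's rule, the ratio $R=(I_1+I_2)/I_0$ obeys $D^jR=y\,x^{j-2}[1+o(1)]$. Substituting in $d=D\ln I_0+D\ln(1+R)$, we get $d\to4$, $Dd=y+o(1)$ and $D^2d=xy[1+o(1)]$. For $k=3/(d-1)$ this means
\be
k\to1\,,\qquad Dk=-\frac y3+o(1)\,,\qquad D^2k=-\frac{xy}{3}[1+o(1)]\,.
\ee
Eq.~(\ref{slope}) and its derivative then read
\be
D\ln Q_c=\frac{|\lambda(1)|}{3}\,y-1+o(1)\,,\qquad
D^2\ln Q_c=\frac{d\lambda}{dk}(Dk)^2+\lambda D^2k=\frac{|\lambda(1)|}{3}\,xy\,[1+o(1)]>0\,.
\ee
As $|\lambda(1)|\approx0.177$, the slope is negative at $y=1$ and positive at $y=100$. So $Q_c$ has a nondegenerate local minimum $Q_i=Q_c(T_i)$ in the window. For $Q=Q_i$ there is coexistence on both sides of $T_i$, and (\ref{exponents}) applies with $m=2$. For $Q$ slightly larger, Eq.~(\ref{crit}) has two roots in the window and, by (\ref{limits}), another one at a higher temperature. Restoring $E_*$, we have the third result.

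\emph{(iii) For the MDR (\ref{cap}), with $n=1$ or $2$ and any sufficiently large $K$, there is a charge $Q_i$ at which two first-order lines meet at an isolated critical point with $(\beta,\gamma,\delta)=(1,2,3)$. Charges slightly above $Q_i$ have at least three critical points. As $K\to\infty$,}
\be\label{isolated}
T_i\sim\frac{E_*}{3\ln K}\,,\qquad Q_i\sim\frac{\ln K}{\sqrt6\,\pi E_*}\,,\qquad r_c\sim\frac{\ln K}{\pi E_*}\,,\qquad\omega(T_i)\to\frac13\,.
\ee

For those larger charges, the first-order transition disappears upon heating and then comes back. At large $K$ this happens far below $E_*$, for a horizon much larger than $1/E_*$ and an exponent arbitrarily close to that of RN-AdS. The cause is the rapid running of $\omega$, produced by a term of order $K^3e^{-E_*/T}$ that is absent from every order of the expansion in $T/T_P$. Only the charge has to be tuned to reach the isolated point.

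Finally, there is no upper bound on the number of critical points. Fix $Q$ and an admissible subluminal MDR $p(E)$. Suppose that $Q_c-Q$ has alternating signs $+,-,\dots,+,-$ at temperatures $T_1<\dots<T_{2j}\doteq\bar T$. By (\ref{limits}), this is true for $j=1$. Let $\Theta$ be a smooth nondecreasing function that vanishes for negative arguments and equals $1$ for arguments above $1$, and set
\be
\tilde p(E)=p(E)\left[1+e^{\bar E/(6\bar T)}\,\Theta(E-\bar E)\right].
\ee
This MDR is admissible and agrees with $p$ below $\bar E$. It is subluminal, since $\tilde p/E$ is nondecreasing. For $T\le\bar T$, the changes in $I$ and $DI$ are at most $8e^{\bar E/(2\bar T)}\int_{\bar E}^\infty p^3hb\,dE$. This vanishes as $\bar E\to\infty$, so the $2j$ signs are preserved for large $\bar E$. At $T=4\bar T$, on the other hand, $p\ge E$ implies
\be
\int_{\bar E+1}^{\bar E+2}\tilde p^{\,3}\,b\,dE\ge e^{\bar E/(2\bar T)}\,e^{-(\bar E+2)/(4\bar T)}\longrightarrow\infty\,,
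\ee
while the contribution of $E<\bar E$ to $I$ stays bounded. The average of $h$ in (\ref{dim}) is then dominated by modes with $h>\bar E/(4\bar T)$. Hence $k(4\bar T)\to0$ and $Q_c(4\bar T)\to\infty$. Fixing a large $\bar E$ adds a positive sign at $4\bar T$, and (\ref{limits}) supplies a negative one at a higher temperature. Induction on $j$ proves the fourth result.

\emph{(iv) Given a charge, an admissible subluminal MDR and an energy, however high, the MDR can be changed only above that energy, remaining admissible and subluminal, so that the black hole has more than any prescribed number of critical points.}

In particular, the hypothesis on the MDR in (i) cannot simply be dropped.

\section{Black hole as heat engine}\label{sec:engine}

At fixed charge, Eq.~(\ref{law}) gives the heat absorbed in a reversible process as
\be\label{heat}
T\,dS=dU+P\,dV\,,\qquad U=H-PV=\frac{r_+}{2}+\cE\,(1-Tk'L)\,.
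\ee
Because $S$ is a state function, a cycle with extreme temperatures $T_C<T_H$ has efficiency at most $\eta_C=1-T_C/T_H$, with equality for the Carnot cycle. The MDR enters $\eta_C$ only if the reservoirs are specified through values of $(r_+,P)$, as in \cite{source}. In that case, Eqs.~(\ref{eos}) and (\ref{first}) give the first-order change
\be
\delta\eta_C=\alpha_n\frac{T_C}{T_H}\,(X_C-X_H)\,,\qquad X=\frac{T^{n-1}Q^2}{T_P^n\,V}\,(1+L)\,.
\ee
If the two radii satisfy $r_+^C<eQ<r_+^H$, then $X_C>0>X_H$ and the superluminal engine is the more efficient one. The opposite ordering found in \cite{source} thus depends on the states chosen there.

Consider now the square cycle \cite{johnson}, with expansion $1\to2$ at pressure $P_1$ and compression $3\to4$ at pressure $P_4<P_1$. Since $C_V\neq0$, the isochores exchange heat as well. Suppose that $S$ is monotonic on each side, and increasing with $r_+$ on the isobars. Integrating (\ref{heat}), we find the exact efficiency
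\be
\eta_S=\frac{(P_1-P_4)(V_2-V_1)}{H_2-H_1+\max(U_1-U_4,0)+\max(U_3-U_2,0)}\,.
\ee
For constant $k$ it reduces to the familiar $1-(M_3-M_4)/(M_2-M_1)$.

The linear and quadratic cases differ in a simple way. From (\ref{first}) and (\ref{heat}),
\be
U\approx\frac{r_+}{2}+\frac{Q^2}{2r_+}-\frac{3(n-1)\alpha_nQ^2}{2r_+}\left(\frac{T}{T_P}\right)^n\ln\frac{Q}{r_+}\,.
\ee
For $n=1$ the correction cancels. With the thermodynamics (\ref{SH}), the heat and the work along any fixed curve in the $P$-$V$ plane then keep their RN-AdS values at order $1/T_P$. At this order, a linear MDR does not change the efficiency of any cycle specified in that plane.

\section{Final remarks}\label{sec:conc}

We have extended the first-order analysis of \cite{source} to all orders and to every admissible dispersion relation. The model has a real entropy that obeys the first law, and its critical points are the solutions of the single equation $Q=\tau(k(T))/T$.

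Bose statistics limits the running of the equation of state parameter. When the group velocity is at least half the phase velocity, this limit forces a unique mean field critical point. Subluminal propagation always raises the critical temperature. The superluminal MDRs of \cite{source} lower it only above a threshold charge, and no admissible MDR lowers it by as much as three percent. The regulated subluminal MDRs behave differently from their low-temperature expansion: they have at least three critical points for a range of charges, and an isolated critical point with non-standard exponents.

These are exact statements about an effective model, in which Kiselev's exponent is tied to a gas at the Hawking temperature. The reversal in (ii) takes place at temperatures set by $E_*$, where other quantum gravity effects may compete with it. The phenomena in (iii) occur at lower temperatures, but their location depends logarithmically on the regulator. The coexistence lines, the exponents measured along them and the heat flows use the free energy (\ref{gibbs}), whereas the number and position of the critical points do not. We have not determined the smallest constant that can replace $1/2$ in (i).

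\end{document}
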